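# Branched T-fractions and total positivity for the multivariate Ward polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the master T-fraction of Elvey Price and Sokal to an $m$-branched T-fraction for every $m\ge1$; their main theorem is the case $m=1$. We obtain continued fractions for the multivariate Ward polynomials, an extension they asked for, and conditions for Hankel-total positivity, which Deb and Sokal asked for. When unary vertices are allowed, our condition is necessary and sufficient. Its proof rests on a positivity theorem for first-order differential operators that extends Zhu's recent cumulant lifting theorem.

## 1. Previous results

A matrix of real polynomials or formal power series is *TP* if all its minors have nonnegative coefficients. A sequence $(P_n)$ is *Hankel-TP* if $(P_{i+j})$ is TP. A series $\sum\Phi_jv^j$ is *Toeplitz-TP* if $(\Phi_{i-j})$ is TP. A real sequence is Hankel-TP exactly when it is *Stieltjes*, that is, the moment sequence of a nonnegative measure on $[0,\infty)$ [P, §4.6].

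A phylogenetic tree is a rooted tree with labelled leaves whose internal vertices are unlabelled and have at least two children. The *multivariate Ward polynomial* $\mathbf W_n(x_1,x_2,\dots)$ counts such trees with $n+1$ leaves, with weight $x_k$ for each vertex with $k+1$ children. By [EPS, §1], the series $\mathcal W(t)=\sum_{n\ge0}\mathbf W_nt^{n+1}/(n+1)!$ satisfies $\mathcal W=t+\sum_{k\ge1}x_k\mathcal W^{k+1}/(k+1)!$. Hence

$$\mathcal W'=\frac1{1-X(\mathcal W)},\qquad X(u)=\sum_{k\ge1}x_k\frac{u^k}{k!}.\tag{1}$$

The best previous results known to me are the following.

* **Elvey Price and Sokal** [EPS, Theorem 2.1] prove a master T-fraction for super-augmented perfect matchings. It gives a T-fraction, and hence Hankel-TP, for the Ward polynomials ($x_k=x$). They ask for an extension to $\mathbf W_n$. Bitonti, Deb and Sokal [BDS] give further unbranched T-fractions, for increasing trees.
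* **Deb and Sokal** [DS] treat cyclically ordered trees ($x_k=k!\,x$) and conjecture Hankel-TP for ordered trees (Conjecture 4.17(c)). They pose the problem of finding sufficient conditions for $(\mathbf W_n)$ to be Hankel-TP.
* **Zhu** [Z1, Proposition 5.25] proves Hankel-TP when $1/(1-X)$ is Toeplitz-TP. One of those Toeplitz minors is $-x_2/2$, so this excludes positive weights $x_2$.
* **Zhu** [Z2] proves that $n![t^n]\,\psi(t)\exp\big(\sum_\ell y_\ell K_\ell(t)\big)$ is Hankel-TP in the $y_\ell$ when $\psi$ and the $K_\ell'$ are exponential generating functions of Stieltjes sequences. His application to phylogenetic trees keeps the vertex weights fixed.

For $m\ge1$, the *$m$-branched T-fraction* of Pétréolle, Sokal and Zhu [PSZ] is the series $f_0(t)$ determined by

$$f_k=\frac1{1-\delta_{k+m}\,t\,f_{k+1}\cdots f_{k+m-1}-\alpha_{k+m}\,t\,f_{k+1}\cdots f_{k+m}}\qquad(k\ge0).\tag{2}$$

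For $m=1$ it is the classical T-fraction. We use two results from [PSZ, §9].

**(A)** The coefficients of $f_0$ are Hankel-TP jointly in all $\alpha_i,\delta_i$ (Theorem 9.9 there).

**(B)** If $P$ is a row-finite TP matrix, then $\big((P^n)_{00}\big)_{n\ge0}$ is Hankel-TP.

## 2. New results

### 2.1 The master theorem

In a perfect matching of $[2n]$, an arch $(i,k)$ with $i<k$ has *opener* $i$ and *closer* $k$. Counting over arches $(j,l)$, put

$$\mathrm{cr}(k)=\#\{i<j<k<l\},\qquad \mathrm{ne}(k)=\#\{j<i<k<l\},\qquad \mathrm{qne}(i)=\#\{j<i<l\}.$$

A *super-augmented* matching [EPS] also carries a set of disjoint pairs $(i,i+1)$. Each pair is either *wiggly* (closer, then opener) or *dashed* (opener, then closer). Vertices in no such pair are *pure*.

We call it *$m$-coloured* if each pure opener has a colour in $\{0,\dots,2m-2\}$, subject to two rules:

1. Along a run of consecutive pure openers, the colours weakly decrease and no odd colour is repeated.
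2. If vertex 1 is a pure opener, its colour is 0.

A pure opener $i$ of colour $d$ has weight $\mathsf a^{(d)}_{\mathrm{qne}(i)}$. A pure, wiggly or dashed closer $k$ has weight $\mathsf b_{\mathrm{cr}(k),\mathrm{ne}(k)}$, $\mathsf f_{\mathrm{cr}(k),\mathrm{ne}(k)}$ or $\mathsf g_{\mathrm{cr}(k),\mathrm{ne}(k)}$, respectively. These are independent indeterminates.

Let $M_n^{(m)}$ be the sum, over $m$-coloured super-augmented matchings of $[2n]$, of the product of the weights. Put $\mathsf b^\star_h=\sum_{\ell=0}^h\mathsf b_{\ell,h-\ell}$, and likewise for $\mathsf f$ and $\mathsf g$, with $\mathsf f^\star_{-1}=0$.

**Theorem 1.** The series $\sum_nM_n^{(m)}t^n$ is the $m$-branched T-fraction with coefficients, for $h\ge0$ and $0\le c<m$,

$$\alpha_{m(h+1)+c}=\mathsf a_h^{(2c)}\mathsf b_h^\star,\qquad
\delta_{m(h+1)+c}=\begin{cases}\mathsf f^\star_{h-1}+\mathsf g^\star_h,&c=0,\\ \mathsf a_h^{(2c-1)}\mathsf b_h^\star,&c\ge1.\end{cases}$$

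The sequence $(M_n^{(m)})_{n\ge0}$ is Hankel-TP jointly in all the indeterminates.

The case $m=1$ is exactly [EPS, Theorem 2.1].

### 2.2 Multivariate Ward polynomials

Given $\Phi(v)=\sum_j\Phi_jv^j$ over a commutative $\mathbb Q$-algebra, define $E(u)=\sum_{k\ge1}E_ku^k/k!$ by $E'=\Phi(E)$. Every sequence $(E_k)$ with $E_1$ invertible arises this way, from $\Phi=E'\circ E^{\langle-1\rangle}$.

**Theorem 2.**

**(a)** For every $\Phi$ we have $\sum_n\mathbf W_n(xE_1,xE_2,\dots)t^n=g_0$, where

$$g_h=\frac1{1-(h+1)\Phi_0\,xt\,g_{h+1}-\sum_{j\ge1}h(h+1)\cdots(h+j-1)\,\Phi_0^{j-1}\Phi_j\,t^j\,g_{h+1}\cdots g_{h+j-1}}.$$

**(b)** Suppose $\Phi=\prod_{c=0}^{m-1}(1+y_cv)\big/\prod_{c=1}^{m-1}(1-z_cv)$. Then $g_0$ is also the $m$-branched T-fraction with coefficients, for $h\ge1$ and $1\le c<m$,

$$\alpha_{mh}=hx,\qquad\delta_{mh}=(h-1)y_0,\qquad\alpha_{mh+c}=hz_c,\qquad\delta_{mh+c}=hy_c.$$

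**(c)** If $1/(1-X)=\Theta(E)$ with $\Phi$ and $\Theta$ Toeplitz-TP, then $(\mathbf W_n)$ is Hankel-TP. In particular, if $\Phi$ is Toeplitz-TP, then $(\mathbf W_n(xE_1,xE_2,\dots))$ is Hankel-TP jointly in $x$ and the variables of $\Phi$.

Part (b) with $\Phi=1+v$ is [EPS, Theorem 1.1]. Part (c) with $\Phi=1$ is Zhu's criterion [Z1]. Further examples are:

| $\Phi(v)$ | $E_k$ |
|---|---|
| $(1+y_0v)(1+y_1v)$ | homogeneous Eulerian polynomial |
| $(1+v)^m$ | $\prod_{j=0}^{k-1}(1+j(m-1))$ |
| $1/(1-v)$ | $(2k-3)!!$ |
| $e^v$ | $(k-1)!$ |
| $e^v/(1-v)$ | $k^{k-1}$ |

Classical T-fractions of the Ward form cannot cover these examples in general. If $\alpha_i=A_ix$ and $A_i,\delta_i$ are independent of $x$, then setting $x=0$ gives $\delta_1=0$. The terms linear in $x$ then force $E_k=A_1\delta_2^{k-1}$.

### 2.3 A necessary and sufficient condition

Let $R=\mathbb R[[y_1,\dots,y_r]]$, with $r\ge0$. Call $g(u)=\sum g_nu^n/n!\in R[[u]]$ a *moment series* if, for each monomial in the $y_\ell$, its coefficients in $g_0,g_1,\dots$ form a Stieltjes sequence.

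**Theorem 3.** Let $\phi,\chi,\psi$ be moment series, and let $D=\phi(u)\,\frac{d}{du}+\chi(u)$. Then $P_n=(D^n\psi)(0)$ is Hankel-TP in $y_1,\dots,y_r$.

The case $\phi=1$, $\chi=\sum y_\ell K_\ell'$ is the theorem of [Z2] quoted above. Allowing $\phi$ to contain indeterminates gives positivity in vertex weights.

Now allow internal vertices with one child, of weight $x_0$. Let $V_n$ count the resulting trees with $n+1$ leaves and at least one internal vertex. Inserting a chain above each vertex of a phylogenetic tree gives

$$V_n=(1-x_0)^{-n-1}\,\mathbf W_n\Big(\frac{x_1}{1-x_0},\frac{x_2}{1-x_0},\dots\Big)-\mathbf 1_{n=0}.$$

**Theorem 4.** Let all the numbers $\mu_k^{(\ell)}$ and $\mu_k$ be real.

**(a)** Put $x_k=\sum_\ell y_\ell\mu_k^{(\ell)}$ for $k\ge0$. Then $(V_n)$ is Hankel-TP in $y_1,\dots,y_r$ if and only if each $(\mu_k^{(\ell)})_{k\ge0}$ is Stieltjes.

**(b)** The sequence $(\mathbf W_n(x\mu_1,x\mu_2,\dots))$ is Stieltjes for every real $x>0$ if and only if $(\mu_{k+1})_{k\ge0}$ is Stieltjes.

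**(c)** The condition in (b) does not imply coefficientwise Hankel-TP in $x$. So the unary vertices in (a) cannot be dropped.

Section 7 gives partial results on two open conjectures.

## 3. Proof of Theorem 1

Read the matching from left to right in blocks: pure openers, pure closers, wiggly pairs and dashed pairs. Let $h$ be the number of arches open before a block. For a pure opener, $\mathrm{qne}=h$.

Given the sequence of block types, a matching is specified by choosing an open arch at each closer, as in [F, EPS]. If $s$ arches are open and the $j$-th oldest is closed, then $(\mathrm{cr},\mathrm{ne})=(s-j,j-1)$. Here $s=h$ for a pure or wiggly closer, and $s=h+1$ for a dashed closer. These choices are independent. Summing over them gives the block weights $\mathsf b^\star_{h-1}$, $\mathsf f^\star_{h-1}$ and $\mathsf g^\star_h$.

To encode the colours, introduce a clock $c\in\{0,\dots,m-1\}$. Give the state $(h,c)$ the *height* $mh+c$, and allow these moves.

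| Block | Move | Height change | Weight |
|---|---|---|---|
| pure opener, colour $2c$ | $(h,c)\to(h+1,c)$ | $m$ | $t\,\mathsf a_h^{(2c)}$ |
| pure opener, colour $2c-1$, $c\ge1$ | $(h,c)\to(h+1,c-1)$ | $m-1$ | $t\,\mathsf a_h^{(2c-1)}$ |
| wiggly or dashed pair | $(h,0)\to(h,m-1)$ | $m-1$ | $t(\mathsf f^\star_{h-1}+\mathsf g^\star_h)$ |
| pure closer, $h\ge1$ | $(h,0)\to(h-1,m-1)$ | $-1$ | $\mathsf b^\star_{h-1}$ |
| none (a tick), $c\ge1$ | $(h,c)\to(h,c-1)$ | $-1$ | $1$ |

At clock $c$, the colours that can be read next, after ticks if needed, are $0,\dots,2c$. The clock starts at 0, and every block containing a closer resets it to $m-1$. So a coloured block sequence can be read along a path from $(0,0)$ to $(0,0)$ exactly when it obeys the two colouring rules. The ticks are then uniquely determined. Each opener contributes one factor $t$.

Let $f_k$ count paths from height $k$ to height $k$ that never go below $k$. We have shown that $f_0=\sum_nM_n^{(m)}t^n$.

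Write $tu_k$, $tl_k$ and $d_k$ for the weights of the moves from height $k$ by $m$, $m-1$ and $-1$. Decompose a nonempty path by its first move and its subsequent first passages to each lower height. This gives

$$f_k=1+t\,l_k\,f_k\prod_{i=1}^{m-1}d_{k+i}f_{k+i}+t\,u_k\,f_k\prod_{i=1}^{m}d_{k+i}f_{k+i}.$$

Let $k=mh+c$. The only multiple of $m$ among $k+1,\dots,k+m$ is $m(h+1)$, and it equals $k+m$ exactly when $c=0$. We have $d_{m(h+1)}=\mathsf b_h^\star$, and the other $d_{k+i}$ equal 1. This is (2) with the stated coefficients. Hankel-TP follows from (A). ∎

## 4. Proof of Theorem 2

Suppose $1/(1-X)=\Theta(E)$, so that $\Theta(0)=1$. Put $v(t)=E(\mathcal W(t))$. By (1),

$$\mathcal W'=\Theta(v),\qquad v'=\Theta(v)\Phi(v).$$

Differentiating $n$ times at $t=0$, and writing $\partial=d/dv$, we get

$$\mathbf W_n=[v^0]\,(\Theta\Phi\,\partial)^n\,\Theta=[v^0]\,(\Phi\,\partial\,\Theta)^n\,1.\tag{3}$$

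In the operators, $\Theta$ and $\Phi$ act by multiplication. For (a) and (b), take $\Theta=1/(1-xv)$.

**(a)** Expand (3), following the exponent $h$ of $v$. The result is a sum over nonnegative paths from 0 to 0 with two kinds of step:

* any number of steps $h\to h+1$, of weight $x$;
* exactly $n$ steps $h\to h-1+j$ with $j\ge0$, of weight $h\Phi_j$.

The total displacement is zero. So $n$ equals the number of steps of the first kind plus the sum of the $j$'s, and we may account for $t^n$ by using the weights $xt$ and $h\Phi_jt^j$.

The only descending step is $h\to h-1$, of weight $h\Phi_0$. Let $g_h$ count paths from $h$ to $h$ that never go below $h$. The first-passage decomposition gives

$$g_h=1+xt\,(h+1)\Phi_0\,g_{h+1}g_h+\sum_{j\ge1}h\Phi_jt^j\,g_h\prod_{i=1}^{j-1}\big((h+i)\Phi_0\,g_{h+i}\big),$$

which is (a).

**(b)** In Theorem 1 set

$$\mathsf b_{\ell,\ell'}=1,\quad\mathsf f_{\ell,\ell'}=y_0,\quad\mathsf g_{\ell,\ell'}=0,\quad\mathsf a_h^{(0)}=x,\quad\mathsf a_h^{(2c)}=z_c,\quad\mathsf a_h^{(2c-1)}=y_c\quad(c\ge1).$$

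Read a matching from left to right, recording $h$ open arches by $v^h$. The initial run of openers has colour 0 and contributes $\Theta$. Each closer acts as $\partial$. It is followed by an optional wiggly opener and a run of coloured pure openers, which together contribute

$$\frac{1+y_0v}{1-xv}\prod_{c=1}^{m-1}\frac{1+y_cv}{1-z_cv}=\Theta\Phi.$$

Thus $M_n^{(m)}$ specializes to (3), and Theorem 1 gives (b).

**(c)** We use the production-matrix method of [PSZ, PS]. Let $P_{ij}=[v^i]\,\Phi\,\partial(\Theta v^j)$. This matrix is the product of the Toeplitz matrix of $\Phi$, a matrix with nonnegative entries supported on the superdiagonal, and the Toeplitz matrix of $\Theta$. All three are row-finite and TP, so $P$ is too, by Cauchy–Binet.

By (3), $\mathbf W_n=(P^n)_{00}$, and (B) applies. The last assertion holds because $1/(1-xv)$ is Toeplitz-TP. ∎

## 5. Proof of Theorem 3

We show that a single triangular congruence makes all the shifted Hankel matrices coefficientwise positive semidefinite. The key is the closed system (4). The final reduction through Schur polynomials is also used in [Z2].

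Moment series are closed under sums, products and differentiation. These operations correspond to adding measures, convolving them, and multiplying a measure by the coordinate. Hence every $\psi_n=D^n\psi$ is a moment series.

Write $\phi_0=\phi(0)$, which has nonnegative coefficients. If $\phi_0=0$, all the measures representing $\phi$ have mass zero, so $\phi=0$. Then $P_n=\chi(0)^n\psi(0)$ and the theorem is clear. Assume from now on that $\phi_0\ne0$.

### Step 1. A cone of kernels

Let $\varepsilon$ be a new indeterminate. Let $\mathcal P$ be the set of series $K=\sum K_{ij}a^ib^j$, with $K_{ij}\in R[\varepsilon]$, such that:

* $\deg_\varepsilon K_{ij}\le\min(i,j)$;
* for each monomial in $y_1,\dots,y_r,\varepsilon$, its coefficients in the $K_{ij}$ form a real symmetric positive semidefinite matrix.

Modulo $(a^N,b^N)$, a real positive semidefinite kernel is a finite sum of terms $h(a)h(b)$. It follows that $\mathcal P$ is closed under sums, products, multiplication by nonnegative reals, and the operator

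$$JK=\varepsilon\int_0^a\!\!\int_0^bK.$$

It is also closed under $(a,b)$-adic limits.

If $g$ is a moment series, then $g(a+b)\in\mathcal P$, because its matrix is $\big(g_{i+j}/(i!\,j!)\big)$. Therefore, if $\eta,L\in\mathcal P$ are divisible by $ab$,

$$e^L\,g(a+b+\eta)=\sum_{j,k\ge0}\frac{L^j\eta^k}{j!\,k!}\,g^{(k)}(a+b)\in\mathcal P.$$

Consider the system

$$\eta=J\big[e^L\phi'(a+b+\eta)\big],\qquad L=J\big[e^L\phi''(a+b+\eta)\big]\tag{4}$$

for series $\eta,L$ divisible by $ab$. If two pairs agree modulo $(ab)^k$, their right-hand sides agree modulo $(ab)^{k+1}$. So (4) has a unique solution, obtained by iteration from $(0,0)$. Every iterate lies in $\mathcal P$, hence $\eta,L\in\mathcal P$. Consequently

$$M=J\big[e^L\chi'(a+b+\eta)\big]\quad\text{and}\quad K^{(n)}=e^M\psi_n(a+b+\eta)\tag{5}$$

lie in $\mathcal P$ as well.

### Step 2. Identifying the kernels

Work over the fraction field of $R$, and set $\varepsilon=1/\phi_0$. The uniqueness argument for (4) still applies. Define

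$$\tau'=\phi(\tau),\quad\tau(0)=0,\qquad f(t)=\exp\int_0^t\chi(\tau).$$

Since $\tau'(0)=\phi_0\ne0$, we can use $a=\tau(s)$ and $b=\tau(t)$ as coordinates. Put

$$c=\tau(s+t),\qquad\tilde L=\log\frac{\phi_0\,\phi(c)}{\phi(a)\phi(b)}.$$

For any series $\lambda$, define

$$\Lambda(t)=\int_0^t\lambda(\tau),\qquad B_\lambda=\Lambda(s+t)-\Lambda(s)-\Lambda(t).$$

Then $B_\lambda$ vanishes when $a=0$ or $b=0$. Using $\partial_a=\phi(a)^{-1}\partial_s$ and $\partial_b=\phi(b)^{-1}\partial_t$, we find

$$\partial_a\partial_bB_\lambda=\frac{\phi(c)\lambda'(c)}{\phi(a)\phi(b)},\qquad\text{so}\qquad B_\lambda=J\big[e^{\tilde L}\lambda'(c)\big].$$

The choices $\lambda=\phi,\ \phi',\ \chi$ give $\Lambda=\tau,\ \log(\phi(\tau)/\phi_0),\ \log f$, respectively. Thus

$$B_\phi=c-a-b,\qquad B_{\phi'}=\tilde L,\qquad B_\chi=\log\frac{f(s+t)}{f(s)f(t)}.$$

So $(c-a-b,\tilde L)$ solves (4). By uniqueness, $c=a+b+\eta$ and $\tilde L=L$. Then (5) gives $B_\chi=M$.

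For any series $g$ we have $\frac d{dt}\big[f\cdot g(\tau)\big]=f\cdot(Dg)(\tau)$. Hence

$$\sum_nP_n\frac{t^n}{n!}=f(t)\,\psi(\tau(t)),\tag{6}$$

and the $n$-th derivative of this series is $f\cdot\psi_n(\tau)$. Evaluating that derivative at $s+t$ gives

$$\sum_{i,j}P_{n+i+j}\frac{s^it^j}{i!\,j!}=f(s)f(t)\,K^{(n)}\big(\tau(s),\tau(t)\big).\tag{7}$$

### Step 3. Mixed determinants

Fix $N$, and index matrices by $0,\dots,N-1$. Put $H^{(n)}=(P_{n+i+j})$ and $T_{ij}=i!\,[s^i]\,f(s)\tau(s)^j$. The matrix $T$ is lower triangular with diagonal entries $i!\,\phi_0^i$, and it does not depend on $n$. Equation (7) says that $H^{(n)}=TK^{(n)}T^{\mathsf T}$.

For new indeterminates $w_0,\dots,w_d$, it follows that

$$\det\sum_nw_nH^{(n)}=\Big(\prod_{i<N}i!\Big)^2\phi_0^{N(N-1)}\,\Big(\det\sum_nw_nK^{(n)}\Big)\Big|_{\varepsilon=1/\phi_0}.\tag{8}$$

Before $\varepsilon$ is specialized, Step 1 lets us write $\sum_nw_nK^{(n)}=\sum_k\mathfrak m_k\,\mathbf v_k\mathbf v_k^{\mathsf T}$. Here the $\mathbf v_k$ are real vectors, and the $\mathfrak m_k$ are monomials, each occurring finitely often. By Cauchy–Binet the determinant of this matrix is

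$$\sum_{k_1<\dots<k_N}\det(\mathbf v_{k_1},\dots,\mathbf v_{k_N})^2\,\mathfrak m_{k_1}\cdots\mathfrak m_{k_N},$$

which has nonnegative coefficients.

Row $i$ has degree at most $i$ in $\varepsilon$, so the determinant has degree at most $N(N-1)/2$ in $\varepsilon$. The power of $\phi_0$ in (8) therefore clears every denominator. Hence (8) has nonnegative coefficients in all the $w_n$ and $y_\ell$.

### Step 4. All minors

Define an $R$-linear functional on $R[Z_1,\dots,Z_N]$ by

$$\mathcal L(Z_1^{n_1}\cdots Z_N^{n_N})=P_{n_1}\cdots P_{n_N}.$$

Let $\Delta=\prod_{i<j}(Z_j-Z_i)$. Expanding the two Vandermonde determinants (Andréief's identity) gives

$$N!\,\det\sum_nw_nH^{(n)}=\mathcal L\Big(\Delta^2\prod_{k=1}^N\sum_nw_nZ_k^n\Big).$$

Take the coefficient of $w_{\nu_1}\cdots w_{\nu_N}$. By Step 3, $\mathcal L(\Delta^2m_\nu)$ has nonnegative coefficients for every monomial symmetric polynomial $m_\nu$.

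For $i_1<\dots<i_N$ and $j_1<\dots<j_N$, the same expansion gives

$$N!\,\det(P_{i_p+j_q})=\mathcal L\big(\det(Z_k^{i_p})\det(Z_k^{j_q})\big)=\mathcal L(\Delta^2s_\kappa s_{\kappa'}),$$

where $s_\kappa$ and $s_{\kappa'}$ are Schur polynomials. Their product is a nonnegative combination of the $m_\nu$. So every Hankel minor has nonnegative coefficients. ∎

## 6. Proof of Theorem 4

**(a)** Suppose each $\mu^{(\ell)}$ is Stieltjes. Then $\hat X=\sum_{k\ge0}x_ku^k/k!$ is a moment series, homogeneous of degree one in the $y_\ell$. So $\phi=\sum_{j\ge0}\hat X^j$ and $\psi=\sum_{j\ge1}\hat X^j$ are moment series.

Put $\mathcal V=t+\sum_nV_nt^{n+1}/(n+1)!$. Decomposing a tree at its root gives

$$\mathcal V=t+\sum_{k\ge0}x_k\frac{\mathcal V^{k+1}}{(k+1)!}.$$

Thus $\mathcal V'=\phi(\mathcal V)$ and $\sum_nV_nt^n/n!=\psi(\mathcal V)$. By (6), Theorem 3 applies with $\chi=0$.

Conversely, $V_n=x_n+{}$terms of degree at least two in the $y_\ell$. So the coefficient of $y_\ell^N$ in an $N\times N$ Hankel minor of $(V_n)$ is the corresponding minor of $\mu^{(\ell)}$. All these minors are therefore nonnegative.

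**(b)** For necessity, note that $\mathbf W_{n+1}/x\to\mu_{n+1}$ as $x\downarrow0$.

For sufficiency, let $\mu_{k+1}=\int z^k\,d\nu(z)$ with $\nu\ne0$; the case $\nu=0$ is trivial. Hankel minors vary continuously when $\nu$ is translated, so we may assume that its support is bounded away from 0. Put $A(u)=\int e^{zu}z^{-1}\,d\nu(z)$, read as a formal moment series. Then $X=x(A-A(0))$, and

$$\phi:=\frac1{1-X}=\sum_{j\ge0}\frac{x^jA^j}{(1+xA(0))^{j+1}}.$$

The $n$-th coefficient of $A^j$ is $O(j^nA(0)^j)$, so the sum converges coefficient by coefficient. Summing the corresponding measures shows that $\phi$ is a real moment series. By (1) and (6), Theorem 3 applies with $r=0$, $\chi=0$ and $\psi=\phi$.

**(c)** Take $\mu_1=1+\epsilon$ and $\mu_k=\epsilon$ for $k\ge2$. The measure has mass 1 at 0 and mass $\epsilon$ at 1.

The determinant $\det(\mathbf W_{i+j})_{i,j=0}^3$ is homogeneous of weight 12 when $x_k$ has weight $k$. After the substitution $x_k=x\mu_k$, its coefficient of $x^8$ is therefore $C\epsilon+O(\epsilon^2)$, where $C$ is the coefficient of $x_1^7x_5$.

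To find $C$, set $x_1=1$ and $x_2=x_3=x_4=x_6=0$. Then

$$(\mathbf W_0,\dots,\mathbf W_6)=(1,\ 1,\ 3,\ 15,\ 105,\ 945+x_5,\ 10395+28x_5).$$

Here $28=7+\binom72$ counts the trees with one binary and one 6-ary vertex. At $x_5=0$, the cofactor of entry $(3,3)$ is $48$, and the cofactors of entries $(2,3)$ and $(3,2)$ are both $-720$. Hence

$$C=28\cdot48-2\cdot720=-96.$$

The coefficient of $x^8$ is negative for small $\epsilon>0$. ∎

## 7. Progress on two conjectures

### 7.1 The Graham–Knuth–Patashnik recurrence

Define $Q_0=1$ and

$$Q_{n+1}=\big[\alpha n+\gamma+(\alpha'n+\gamma')x\big]Q_n+x(\beta+\beta'x)\frac{dQ_n}{dx}.$$

The Ward polynomials are the case $\alpha=\gamma=0$, $\beta=\alpha'=\beta'=\gamma'=1$.

Sokal conjectures Hankel-TP in all seven variables, in the normalization where $\gamma,\gamma'$ are replaced by $\alpha+\gamma$ and $\alpha'+\beta'+\gamma'$. The conjecture is known for some special families [SS] and for minors of order at most two [S].

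**Corollary 5.**

**(a)** For all nonnegative real values of the seven variables, $(Q_n)$ is Stieltjes.

**(b)** Fix real $\sigma,\rho\ge0$, and put $(\alpha,\beta)=y(\sigma,\rho)$ and $(\alpha',\beta')=y'(\sigma,\rho)$. Then $(Q_n)$ is Hankel-TP jointly in $x,y,y',\gamma,\gamma'$.

*Proof.* (a) By continuity, assume $\beta,\beta'>0$. Put $\theta=\beta'x/(\beta+\beta'x)<1$ and

$$G=\frac{1-\theta}{1-\theta e^{\beta u}},\qquad\xi=xe^{\beta u}G,\qquad\phi=e^{\alpha u}G^{\alpha'/\beta'},\qquad\chi=(\gamma+\gamma'\xi)\phi.$$

Near $u=0$ these are convergent nonnegative combinations of exponentials $e^{zu}$ with $z\ge0$, so they are moment series. They satisfy

$$\frac{d\xi}{du}=\xi(\beta+\beta'\xi),\qquad\frac{d\phi}{du}=(\alpha+\alpha'\xi)\phi.$$

Induction gives $D^n1=\phi^nQ_n(\xi)$, which equals $Q_n(x)$ at $u=0$. Apply Theorem 3.

(b) Take $\phi=e^{\sigma u}(y+y'xe^{\rho u})$ and $\chi=e^{\sigma u}(\gamma+\gamma'xe^{\rho u})$. Induction gives $D^n1=e^{n\sigma u}Q_n(xe^{\rho u})$. Apply Theorem 3. ∎

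### 7.2 Ordered phylogenetic trees

Let $d_n(x)$ be $\mathbf W_n$ evaluated at $x_k=(k+1)!\,x$. Deb and Sokal conjecture that $(d_n)$ is Hankel-TP. We prove the required positivity for every contiguous minor that does not contain $d_0$.

**Proposition 6.** For all $n\ge0$ and $N\ge1$, the polynomial $\det(d_{n+1+i+j}(x))_{i,j=0}^{N-1}$ has nonnegative coefficients.

*Proof.* Solving $\mathcal W=t+x\mathcal W^2/(1-\mathcal W)$ gives $\mathcal W''=2x\,g$, where

$$g(t)=\big((1-pt)(1-qt)\big)^{-3/2},\qquad p+q=2+4x,\quad pq=1.$$

First treat $p,q$ as independent indeterminates. Put

$$a=\frac{(p-q)s}{1-qs},\qquad b=\frac{(p-q)t}{1-qt},\qquad\varepsilon=(p-q)^{-2},\qquad\Omega=(1-qs)(1-qt).$$

Then

$$1-p(s+t)=\Omega\big[(1-a)(1-b)-\varepsilon p^2ab\big],\qquad1-q(s+t)=\Omega\big[1-\varepsilon q^2ab\big].$$

With $\varepsilon$ regarded as an indeterminate, the binomial series shows that every negative real power of either bracket lies in $\mathcal P$. By Leibniz's rule, $g^{(n)}(t)$ is a positive combination of the terms

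$$p^kq^{n-k}(1-pt)^{-3/2-k}(1-qt)^{-3/2-n+k}.$$

Hence $g^{(n)}(s+t)=\Omega^{-3-n}K(a,b)$, where $K\in\mathcal P$ has polynomial entries.

Now argue as in Step 3. The triangular congruence contributes a positive multiple of $\varepsilon^{-N(N-1)/2}$. So $\det\big(g^{(n+i+j)}(0)\big)$ is a polynomial in $p$, $q$ and $(p-q)^2$ with nonnegative coefficients. It is symmetric in $p$ and $q$, so it is a nonnegative combination of terms $(p^iq^j+p^jq^i)(p-q)^{2l}$.

Finally set $pq=1$ and $p+q=2+4x$. Then $(p-q)^2=16x(1+x)$. Also $p^iq^j+p^jq^i=2T_{|i-j|}(1+2x)$, where $T_k$ is the Chebyshev polynomial. This has nonnegative coefficients, because its leading coefficient is positive and its zeros in $x$ are negative. ∎

Neither conjecture is proved here in full. It also remains open to characterize the real sequences $(\mu_k)$ for which $\mathbf W_n(x\mu_1,x\mu_2,\dots)$ is coefficientwise Hankel-TP. Theorem 2(c) gives a sufficient condition, and Theorem 4(b) a necessary one.
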